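\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{proposition}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\def\rt{\rtimes}
\def\vh{\tfrac{1}{2}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\dg{\mathfrak d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Degenerate principal series induced from arbitrary ladder representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be a symplectic or split odd special orthogonal $p$-adic group. We find all composition factors of the representation of $G_n$ induced from an arbitrary ladder representation and an arbitrary cuspidal one. They have multiplicity one and are indexed by cup diagrams subject to explicit inequalities. We compute their cuspidal Jacquet modules, and for essentially Speh representations we obtain the whole lattice of subrepresentations. The proof uses an exact functor which reduces the decomposition of parabolic induction from arbitrary irreducible data to the same problem for the real groups $U(p,q)$.
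\end{abstract}

\section{Introduction}

Let $F$ be a $p$-adic field, and let $G_n$ stand for $Sp(2n,F)$ or the split group $SO(2n+1,F)$. Degenerate principal series of $G_n$ were decomposed, in increasing generality, by Gustafson \cite{Gus}, Kudla--Rallis \cite{KR}, Jantzen \cite{J1}, and Kim--Liu--Mati\'c \cite{KLM}. In all these works the inducing representation of the general linear group is attached to one segment. The unitary dual and the residual spectrum call for Speh representations, which involve any number of segments. This paper treats the still larger class of ladder representations \cite{LM}.

Our main object is the induced representation
\begin{equation}\label{main}
\tau\rt\sigma,
\end{equation}
where $\tau$ is any ladder representation and $\sigma$ is any irreducible cuspidal representation of some $G_n$. Lapid and Tadi\'c \cite{LT} decided when (\ref{main}) is irreducible. Bo\v snjak \cite{Bo} decomposed it when all exponents in the cuspidal support of $\tau$ are at least $\vh$. For essentially Speh $\tau$, and more generally with $\sigma$ of Arthur type, Atobe \cite{At} found the socle; see also \cite{BS}. The analogous problem for a product of two ladders of general linear groups was solved by Gurevich \cite{Gur}.

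We decompose (\ref{main}) with no restriction on the exponents or on the cuspidal reducibility point (Theorem \ref{ladder}). Its length is unbounded, but it always has multiplicity one. The factors correspond to cup diagrams which satisfy three families of inequalities, and a local rule on the diagrams gives their cuspidal Jacquet modules. We identify the factors in this way, and do not give a closed formula for their Langlands data. If $\tau$ is essentially Speh, the factors are the lattice points of a polygon, and the subrepresentations are its upper sets (Theorem \ref{speh}).

Our method differs from the Jacquet module and Aubert involution arguments of the papers above. Etingof, Freund and Ma \cite{EFM} defined a functor from Harish-Chandra modules of $U(p,q)$ to modules of a graded Hecke algebra of type $B$. We show that it commutes with parabolic induction and controls all subrepresentations, and we compute it on Langlands parameters. This reduces the decomposition of $\tau\rt\pi$, for arbitrary irreducible $\tau$ and $\pi$, to a problem on $U(p,q)$ (Theorem \ref{transfer}). A free twist in the functor lets the single group $U(k,k)$ govern (\ref{main}) for all ladders with $k$ segments and all reducibility points.

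Images of principal series under this functor were studied by Ma \cite{Ma}, and related functors by Ciubotaru--Trapa \cite{CT}. The models in type $A$ are \cite{AS,CW}. Decomposition numbers of $p$-adic standard modules are in principle computable by geometric methods \cite{So2}. For certain unipotent representations they were matched with those of real groups by Barchini--Trapa \cite{BT} and Deng--Huang--Xu--Zhao \cite{DHXZ}, who also compare translation and Jacquet functors. Theorem \ref{transfer} overlaps with these results, but it is functorial and covers every cuspidal support. The Temperley--Lieb calculus for translation functors is borrowed from category $\mathcal O$ \cite{BFK,BrS}.

Section 2 contains the preliminaries and the general properties of the functor. In Section 3 we take $p-q$ adapted to the reducibility point and treat arbitrary induced representations. In Section 4 we take $p=q$ and decompose the real analogue of (\ref{main}). Section 5 proves the main theorem, and the last section deals with essentially Speh representations.

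\section{Preliminaries}

We use the notation $\nu$, $\times$, $\rt$, $\delta([\nu^x\rho,\nu^y\rho])$ of \cite{KLM}. Fix an irreducible cuspidal representation $\sigma$ of some $G_n$ and an irreducible self-contragredient cuspidal representation $\rho$ of a general linear group. Let $\alpha\in\vh\Z_{\ge0}$ be such that $\nu^\alpha\rho\rt\sigma$ reduces. Let $\mathcal C_n$ be the category of finite length representations whose composition factors occur in representations $\nu^{t_1}\rho\times\cdots\times\nu^{t_n}\rho\rt\sigma$ with real $t_i$. By the Jantzen decomposition \cite{J2}, composition factors can be studied for one $\rho$ at a time. Lines which contain no self-contragredient representation behave as for general linear groups.

Let $X=\{a_1>\dots>a_k\}$ and $Y=\{b_1<\dots<b_k\}$ be sets of real numbers with all $a_i+b_{i'}\in\Z$. Put $\delta(a,b)=\delta([\nu^{1/2-b}\rho,\nu^{a-1/2}\rho])$. This factor is omitted if $a+b=0$, and is zero if $a+b<0$. We write $\tau(X,Y)$ for the unique irreducible quotient of
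$$\delta(a_1,b_1)\times\cdots\times\delta(a_k,b_k),$$
or for zero if this product vanishes. These are the ladder representations supported on real twists of $\rho$. By \cite{KL}, the cuspidal Jacquet module of $\tau(X,Y)$ is the sum of $\nu^{t_1}\rho\otimes\cdots\otimes\nu^{t_e}\rho$ over all ways of passing from $X$ to $-Y$ through $k$-element sets, where the $i$-th step replaces $t_i+\vh$ by $t_i-\vh$.

The representation (\ref{main}) is irreducible unless $\tau=\tau(X,Y)$ for some self-contragredient $\rho$ and some $X,Y\subset\vh\Z$ \cite{J2,LT}. So only this case needs attention.

Let $W_n=S_n\ltimes\{\pm1\}^n$, with simple reflections $s_1,\dots,s_{n-1},\gamma$. The graded Hecke algebra $\HH_n$ is generated by $W_n$ and commuting elements $y_1,\dots,y_n$, subject to
$$s_iy_i-y_{i+1}s_i=1,\qquad \gamma y_n+y_n\gamma=2\alpha.$$
Moreover $s_i$ commutes with $y_j$ for $j\ne i,i+1$, and $\gamma$ commutes with $y_j$ for $j<n$. Let $\HH^A_n$ be the subalgebra generated by $S_n$ and the $y_i$. We use the following result of Heiermann \cite{He}, in the graded form of \cite[Theorem B]{So1}.

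\begin{thrm}\label{hecke}
The category $\mathcal C_n$ is equivalent to the category of finite-dimensional $\HH_n$-modules on which the $y_i$ have real eigenvalues. The same holds for general linear groups and $\HH^A_n$. The equivalences can be normalized so that Jacquet functors become restriction functors, and $\nu^{t_1}\rho\otimes\cdots\otimes\nu^{t_n}\rho\otimes\sigma$ corresponds to the weight $(t_1,\dots,t_n)$.
\end{thrm}

We identify the two sides. Parabolic induction is then the right adjoint of restriction. For $\pi\in\mathcal C_n$, let $D_t\pi\in\mathcal C_{n-1}$ be the generalized $t$-eigenspace of $y_1$. In the Grothendieck group, $\nu^t\rho\otimes D_t\pi$ is the part of the Jacquet module of $\pi$ which begins with $\nu^t\rho$.

We turn to real groups, for which our general references are \cite{KV,SV}. Let $V=V_+\oplus V_-$, where $\dim V_+=p$, $\dim V_-=q$ and $N=p+q$. Let $\theta$ act by $\pm1$ on $V_\pm$. Write $K=GL(V_+)\times GL(V_-)$ and $\mathfrak g=\mathfrak{gl}(V)=\mathfrak k\oplus\mathfrak p$. Put
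$$u=\alpha-\tfrac{p-q}{2},\qquad \chi=u(\tr_{V_+}-\tr_{V_-})\colon\mathfrak k\to\C.$$
Let $\mathcal M(p,q)$ consist of the finite length Harish-Chandra modules of $U(p,q)$ with real infinitesimal characters, twisted by the character $u\tr$ of $\mathfrak g$. The twist is only a normalization, and we keep the usual terminology for the twisted modules. The coordinates $\lambda_1,\dots,\lambda_N$ of an infinitesimal character are called its \emph{entries}. The Casimir element $C=\sum e_{ab}e_{ba}$ acts by $\sum\lambda_i^2$ plus a constant.

On $M\otimes(V^*)^{\otimes n}$, let $C_i$ be the action of $C$ on $M$ and the first $i$ factors, and put
$$y_i=\vh(C_{i-1}-C_i).$$
Let $S_n$ permute the factors, and let $\gamma$ act by $\theta$ on the last one. Let $E_tM$ be the generalized $t$-eigenspace of $y_1$ on $M\otimes V^*$. This translation functor replaces one entry $t+\vh$ by $t-\vh$. Its biadjoint, a summand of $-\otimes V$, is denoted by $E'_t$. Finally, put
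$$\Phi(M)=\bigoplus_{n\ge0}\big(M\otimes(V^*)^{\otimes n}\big)^{\mathfrak k,\chi}.$$
If $M$ has an infinitesimal character, the center of $\mathfrak g$ allows at most one $n$. Clearly,
\begin{equation}\label{ktype}
\Phi(M)\ne0\iff M\text{ has a $K$-type }(\mu;\mu')\text{ with }\mu_p\ge u,\ \mu'_q\ge-u.
\end{equation}
The next lemma is the construction of \cite{EFM} in our normalization.

\begin{lemma}\label{efm}
$\Phi$ is an exact functor from $\mathcal M(p,q)$ to $\bigoplus_n\mathcal C_n$, and $D_t\Phi=\Phi E_t$.
\end{lemma}
\begin{proof}
Let $\Omega=\sum e_{ab}\otimes e_{ba}=\Omega^{\mathfrak k}+\Omega^{\mathfrak p}$, and give $M$ the index $0$. Then $y_i=-\sum_{j<i}\Omega_{ji}-N/2$. Since $\Omega$ is the flip on $V^*\otimes V^*$, only the relation between $\gamma$ and $y_n$ needs a check.

The $\mathfrak p$-part of $y_n$ anticommutes with $\gamma$. On a $\chi$-eigenvector, the action of $e_{ab}\in\mathfrak k$ on all factors but the last equals $\chi(e_{ab})$ minus its action on the last. Hence the rest of $y_n$ acts by $u+p-N/2=\alpha$ where $\gamma=1$, and by $-u+q-N/2=-\alpha$ where $\gamma=-1$. This gives the relation. The other claims follow from the definitions.
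\end{proof}

\begin{lemma}\label{sub}
If $M$ has an infinitesimal character, every subrepresentation of $\Phi(M)$ equals $\Phi(M')$ for a submodule $M'$ of $M$. Consequently, $\Phi$ takes an irreducible module to an irreducible representation or to zero. Irreducible modules with the same entries and isomorphic non-zero images are isomorphic.
\end{lemma}
\begin{proof}
The $n$-th summand of $\Phi$ is represented by the projective module
$$P=U(\mathfrak g)\otimes_{U(\mathfrak k)}(V^{\otimes n}\otimes\chi).$$
Both $\HH_n$ and the center of $U(\mathfrak g)$ map to $\mathcal E=\End(P)^{op}$. We claim that they generate it.

For the degree filtration, $\mathrm{gr}\,\mathcal E$ is the algebra of $K$-equivariant polynomial maps from $\mathfrak p$ to $\End((V^*)^{\otimes n})$. Apply the first fundamental theorem of invariant theory for $GL(V_+)\times GL(V_-)$. It shows that this algebra is generated by the permutations, the actions of $\theta$ and of the variable $\xi\in\mathfrak p$ on single factors, and the functions $\tr\xi^d$. (Note that $\tr\theta\xi^d=0$ for $d>0$.) Up to sign, these are the symbols of elements of $W_n$, of the $y_i$, and of central elements of $U(\mathfrak g)$. The claim follows.

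So a subrepresentation $S$ of $\Phi(M)=\Hom(P,M)$ is $\mathcal E$-stable. Put $M'=\sum_{f\in S}f(P)$. By projectivity, $\Phi(M')=S$. For the last statement, apply this to the graph of an isomorphism in $\Phi(L\oplus L')$.
\end{proof}

For $n=0$ this proof applies to any character of $\mathfrak k$. Thus an irreducible module is determined by its entries and by any one-dimensional $K$-type which it contains.

Let $V_1\subset V$ be an isotropic subspace of dimension $k$, and let $V_0=(V_1\oplus\theta V_1)^\perp$. The stabilizer of $V_1$ in $U(p,q)$ has Levi factor $GL(k,\C)\times U(p-k,q-k)$. Its complexified Lie algebra is $\mathfrak l=\mathfrak{gl}(V_1)\oplus\mathfrak{gl}(\theta V_1)\oplus\mathfrak{gl}(V_0)$. We denote normalized induction from this parabolic subgroup by $A\rt M$.

Let $A$ be a Harish-Chandra module of $GL(k,\C)$ with real infinitesimal character, on which the center of $U(k)$ acts by $z^e$. Put
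$$\Psi(A)=(A\otimes(V_1^*)^{\otimes e})^{U(k)},$$
and $\Psi(A)=0$ if $e<0$. This is an $\HH^A_e$-module, where $y_i$ is defined as above by the Casimir element of $\mathfrak{gl}(V_1)$.

Let $A(X,Y)$ be the irreducible finite-dimensional module with entries $X$ for $\mathfrak{gl}(V_1)$ and $Y$ for $\mathfrak{gl}(\theta V_1)$. For $k=1$ it is the character $A(a,b)\colon z\mapsto z^a\bar z^{-b}$. By Pieri's rule, $\Psi(A(X,Y))$ has the same weights as $\tau(X,Y)$. For general linear groups the cuspidal Jacquet module determines the semisimplification, so
\begin{equation}\label{psi}
\Psi(A(X,Y))\cong\tau(X,Y).
\end{equation}

\begin{lemma}\label{ind}
If $A$ and $M$ have infinitesimal characters, then $\Phi(A\rt M)\cong\Psi(A)\rt\Phi(M)$.
\end{lemma}
\begin{proof}
The character $\chi$ is trivial on $U(k)$, and $u$ is the same for both unitary groups. Frobenius reciprocity identifies $\Phi(A\rt M)$, as a $W_n$-module, with the $\chi$-eigenspace of $\mathfrak k\cap\mathfrak l$ in $A\otimes M\otimes(V^*)^{\otimes n}$.

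Write $V^*=V_1^*\oplus V_0^*\oplus(\theta V_1)^*$. The center of $U(k)$ forces exactly $e$ tensor factors to lie in the two outer summands, which $\theta$ interchanges. Therefore $\Phi(A\rt M)$ is induced, as a $W_n$-module, from the $(S_e\times W_{n-e})$-module
$$S=\Psi(A)\otimes\Phi(M).$$
This is the summand whose first $e$ factors lie in $V_1^*$.

The parabolic subgroup preserves a filtration of $V^*$ with the three summands as graded pieces, and with $V_1^*$ as the quotient. Filter $(A\rt M)\otimes(V^*)^{\otimes n}$ lexicographically. On a module induced from the Levi factor, $C$ acts as the Casimir element of $\mathfrak l$ plus a constant. By induction on the number of factors, the $y_i$ preserve this filtration, and act on its graded pieces by the same formulas for $\mathfrak l$.

Requiring the first $e$ factors to be $V_1^*$ defines a quotient in this filtration. Only one graded piece of this quotient has $\chi$-eigenvectors, and they form $S$. So the projection $\Phi(A\rt M)\to S$ is $(\HH^A_e\otimes\HH_{n-e})$-linear. The adjoint map $\Phi(A\rt M)\to\Psi(A)\rt\Phi(M)$ is bijective, by the description of the $W_n$-module above.
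\end{proof}

\begin{remark}
For $(p,q)=(1,0)$, the character with entry $x+\vh$ goes to the representation $\delta(\rho,x;\sigma)$ of \cite{KLM}. So the Aubert duals of the degenerate principal series studied there, for $\rho_0\cong\rho$, are images of principal series of $U(2,1)$.
\end{remark}

\section{Case $p-q=\lceil\alpha\rceil$}

For this choice of $p-q$, the functor respects the Langlands classification.

An irreducible tempered module in $\mathcal M(p,q)$ has the form
$$T=A(c_1,c_1)\times\cdots\times A(c_s,c_s)\rt T_1,\qquad c_i\in\alpha+\Z,$$
where $T_1$ is a discrete series or a limit of discrete series. The module $T_1$ is given by its entries $\lambda_1\ge\dots\ge\lambda_m$ in $\alpha+\vh+\Z$ and by a sign for each index. A root is compact when its two indices have the same sign.

\begin{lemma}\label{temp}
We have $\Phi(T)\ne0$ if and only if all entries of $T$ are non-negative and, in case $\lambda_m=0$, the last sign is $+$. Then $\Phi(T)$ is tempered.

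If moreover $T$ is a discrete series, so is $\Phi(T)$. Its Jordan blocks along $\rho$ are the non-zero numbers $2\lambda_i$. Its $\epsilon$-function \cite{MT} equals $1$ on a pair of consecutive blocks exactly when their signs differ.
\end{lemma}
\begin{proof}
By Lemma \ref{ind} we may take $T=T_1$. The lowest $K$-type has highest weight $\lambda+\rho_n-\rho_c$, where $\rho_n$ and $\rho_c$ are the half-sums of the non-compact and compact positive roots. At the last index $i$ with sign $\pm$, its coordinate is $\lambda_i+(m-i)+\vh(\pm(p-q)-1)$. So the condition in (\ref{ktype}) reads
$$\lambda_i+(m-i)\ge\vh\pm(\alpha-\lceil\alpha\rceil).$$
For $i=m$ this is the stated condition, and it implies the inequality for the other sign. The other highest weights arise by adding positive roots, which cannot increase the last coordinate. This proves the first claim.

Let $T$ be a discrete series with $\Phi(T)\ne0$. We use induction on $q$. If $q=0$, the weights of $\Phi(T)$ come from lowering the entries to $\alpha-\vh,\dots,\alpha-\lceil\alpha\rceil+\vh$. All their coordinates are positive. So $\Phi(T)$ is strongly positive, and its cuspidal support gives the stated Jordan blocks \cite{MT}.

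If $q>0$, there are consecutive entries $a>b>0$ with different signs. Let $T'$ be the discrete series obtained by deleting them. They define a non-compact simple root, so $T$ embeds in $A(a,b)\rt T'$ \cite{SV}. Thus $\Phi(T)$ embeds in $\delta(a,b)\rt\Phi(T')$, and $\Phi(T')$ has no Jordan block in $[2b,2a]$. By \cite{MT} (see also \cite[Theorem 2.1]{Mu}), the irreducible subrepresentations of such an induced representation are discrete series. They have the two additional blocks $2a,2b$, and $\epsilon=1$ on this pair.

If consecutive entries $a>b$ have the same sign, translation to their common wall kills $T$. Hence $D_{b+1/2}\cdots D_{a-1/2}\Phi(T)=0$, and $\epsilon\ne1$ on this pair.

Finally, any $T$ is a summand of a module induced from characters $A(c,c)$ and a discrete series. Lemma \ref{ind} shows that $\Phi(T)$ is tempered.
\end{proof}

Every irreducible $\tau$ supported on real twists of $\rho$ equals $\Psi(A)$ for an irreducible $A$. One takes the Langlands quotient of the principal series formed by the characters $A(a,b)$, where $\delta(a,b)$ runs over the Langlands data of $\tau$ \cite{CW}.

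\begin{thrm}\label{transfer}
\begin{enumerate}[(1)]
\item Let $L$ be the Langlands quotient of a standard module $I=A(a_1,b_1)\times\cdots\times A(a_s,b_s)\rt T$, where $a_1-b_1\ge\dots\ge a_s-b_s>0$. Then $\Phi(L)\ne0$ if and only if $\Phi(T)\ne0$ and all $a_i+b_i\ge0$. In this case $\Phi(L)$ is the Langlands quotient of the standard representation
$$\Phi(I)=\delta(a_1,b_1)\times\cdots\times\delta(a_s,b_s)\rt\Phi(T).$$
Every irreducible representation in $\mathcal C_n$ is obtained in this way.
\item Let $\tau=\Psi(A)$ and $\pi=\Phi(M)$ be irreducible, with $A$ and $M$ irreducible. The composition factors of $\tau\rt\pi$ are the non-zero images $\Phi(L)$ of the composition factors $L$ of $A\rt M$, and
$$[\tau\rt\pi:\Phi(L)]=[A\rt M:L].$$
The subrepresentations of $\tau\rt\pi$ are the images of the submodules of $A\rt M$.
\end{enumerate}
\end{thrm}
\begin{proof}
By Lemmas \ref{ind} and \ref{temp}, $\Phi(I)$ is the displayed standard representation or zero. So $\Phi(L)$ is its Langlands quotient or zero.

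Suppose that $\Phi(I)\ne0$. Its Langlands quotient is $\Phi(L')$ for some composition factor $L'$ of $I$. Let $I'$ be the standard module of $L'$, with tempered part $T'$. By uniqueness of the $p$-adic Langlands data, $I$ and $I'$ have the same pairs $(a,b)$ with $a+b>0$, and $\Phi(T)\cong\Phi(T')$. Remove these pairs from the common multiset of entries. As $T$ and $T'$ have no negative entries, the remaining negative entries determine the pairs $(a,-a)$. Thus $T$ and $T'$ have the same entries, and $T\cong T'$ by Lemma \ref{sub}. Hence $L'\cong L$.

We have $\nu^t\rho=\Psi(A(t+\vh,\vh-t))$, and $\sigma=\Phi(\chi)$ for $q=0$. By Lemmas \ref{sub} and \ref{ind}, every irreducible object of $\mathcal C_n$ is the image of an irreducible module. The same two lemmas give (2).
\end{proof}

\section{Case $p=q$}

From now on $p=q=k$, so $u=\alpha$. Fix a coset $\Lambda\subset\vh\Z$ of $\Z$. We call it \emph{good} if $\Lambda=\alpha+\vh+\Z$, and \emph{bad} otherwise. The elements of $\Lambda+\vh$ are called \emph{gaps}. For a finite multiset $S\subset\Lambda$, let $S(t)$ be the number of its elements greater than $t$.

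For $k$-element sets $X,Y\subset\Lambda$, put $I(X,Y)=A(X,Y)\rt1$. By (\ref{psi}) and Lemma \ref{ind},
\begin{equation}\label{key}
\Phi(I(X,Y))\cong\tau(X,Y)\rt\sigma.
\end{equation}
By Frobenius reciprocity, a one-dimensional $K$-type $\det^c\otimes\det^{c'}$ occurs in $I(X,Y)$ if and only if $Y=c+c'-X$, and then it occurs once.

If $X$ and $Y$ are intervals in $\Lambda$, then $A(X,Y)$ is a character. We recall Lee's description of this case \cite{Lee}.

\begin{thrm}\label{lee}
Let $X,Y$ be intervals with midpoints $\bar a\ge\bar b$. If $\Lambda$ is bad, $I(X,Y)$ is irreducible. Suppose that $\Lambda$ is good. The $K$-types of $I(X,Y)$ are the $(\mu;\mu')$ with $\mu\in(\alpha+\Z)^k$ dominant and $\mu'_i=\bar a+\bar b-\mu_{k+1-i}$, each occurring once. The composition factors $Q(r)$ are indexed by the pairs $r=(r_+,r_-)$ of non-negative integers with
$$k-(\bar a-\bar b)\le r_++r_-\le k.$$
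A $K$-type lies in $Q(r)$ if exactly $r_+$ of the numbers $\mu_i+\frac{k+1}2-i$ exceed $\bar a$, and exactly $r_-$ are less than $\bar b$. The submodules correspond to the upper sets for the componentwise order on the pairs $r$.
\end{thrm}

A \emph{diagram} $\dg$ consists of the following data.
\begin{itemize}
\item A multiset of $2k$ points of $\Lambda$, each of multiplicity one (a \emph{single}) or two (a \emph{double}).
\item Non-crossing \emph{cups} which join some of the singles in pairs. The other singles are called \emph{rays}, and no ray may lie between the ends of a cup. Each double is also counted as a cup, with equal ends. We write $j$ for the number of cups and $2l$ for the number of rays, so $j+l=k$.
\item A pair $r=(r_+,r_-)$ of non-negative integers with $r_++r_-=j$.
\end{itemize}
If $\Lambda$ is bad, we allow only $l=0$ and $r=(k,0)$. The $i$-th smallest ray is \emph{paired} with the $i$-th largest. We say that $(X,Y)$ \emph{orients} $\dg$ if the points of $\dg$ form the multiset sum of $X$ and $Y$, and every cup and every pair of rays has one end in $X$ and the other in $Y$.

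Let $O$, $Z$ and $R$ be the sets of left ends of cups, right ends of cups, and rays. They determine the cups. For a gap $t$, put
$$h(t)=O(t),\qquad h^*(t)=O(t)+R(t)-l,\qquad g(t)=Z(t)-O(t).$$
Thus $g(t)$ counts the cups which cross $t$.

Call a module with entries in $\Lambda$ \emph{narrow} if no composition of the functors $E_t,E'_t$ takes it to a non-zero module with three equal entries.

\begin{proposition}\label{real}
The irreducible narrow modules $L(\dg)$ are indexed by the diagrams. The entries of $L(\dg)$ are the points of $\dg$. In the Grothendieck group, $I(X,Y)$ is the sum of the $L(\dg)$ over all $\dg$ oriented by $(X,Y)$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the complexified Grothendieck group of the modules with entries in $\Lambda$. The functors $E_t,E'_t$ act as Chevalley generators, and make $\mathcal G$ a polynomial representation of $\mathfrak{gl}(\C^\Lambda)$ whose weights are the multisets of entries. Indeed, by \cite{BG} the relations can be checked on Verma modules. To work in finite dimension, one restricts to a long interval of $\Lambda$.

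Let $\mathcal W=\bigwedge^k\C^\Lambda\otimes\bigwedge^k\C^\Lambda$, with its basis indexed by the pairs $(X,Y)$. The parabolic filtrations of $V$ and $V^*$ show that $(X,Y)\mapsto I(X,Y)$ is an equivariant map $\mathcal W\to\mathcal G$. In particular, $I(X,Y)$ is narrow. The narrow modules span a subrepresentation $\mathcal N$ of $\mathcal G$. Its irreducible constituents have shapes $(2^j1^{2l})$, and all of these occur in $\mathcal W$. So every identity among the $E_t,E'_t$ on a weight space of $\mathcal W$ also holds on $\mathcal N$.

\emph{Slides, cups and caps.} We call a \emph{slide} the translation which moves a single or a double to an adjacent empty place, or interchanges an adjacent single and double. On $\mathcal N$, a slide and its reverse are mutually inverse matrices with non-negative integer entries. Hence slides permute the irreducible modules.

A weight space of $\mathcal W$ has a basis of labelings of the singles by the letters $X$ and $Y$, and slides preserve these labelings. So slides canonically identify all weight spaces of $\mathcal N$ with the same number of singles. Up to slides, the only other operators are the \emph{merge} of two consecutive singles into a double, and its adjoint.

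We pass to the dual spaces, with the dual bases $L^*$. The transpose of a merge is denoted by a cup, and that of its adjoint by a cap. On functions of labelings, a cup imposes different labels on two new singles, and a cap sums over the two ways to label two consecutive singles differently. These operators satisfy the Temperley--Lieb relations with loop value $2$.

A merge is a translation to a wall. It gives a bijection from the irreducible modules which it does not kill to the irreducible modules on the wall. Hence a cup takes each $L^*$ to a dual basis vector. Call $L$ \emph{extremal} if all merges kill it. Every dual basis vector arises from an extremal one by adding cups.

By skew Howe duality, the weight spaces of the shape $(2^j1^{2l})$ form the irreducible Temperley--Lieb module with $2l$ rays. Their dimensions count the arrangements of cups and $2l$ rays. The common kernel of the merges in this module is zero unless there are exactly $2l$ singles. So the number of extremal modules with $j$ doubles is the multiplicity of $(2^j1^{2l})$ in $\mathcal N$. By counting dimensions, each dual basis vector arises from a unique extremal one and a unique arrangement of cups.

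\emph{The extremal modules.} Counting Langlands parameters gives the character of $\mathcal G$, as in \cite{BV}. It is the degree $2k$ part of
$$\sum_\kappa s_\kappa\cdot\sum_ie_i^2\quad(\Lambda\text{ good}),\qquad \sum_\kappa s_\kappa\quad(\Lambda\text{ bad}).$$
Here $\kappa$ runs over the partitions with even parts, so that $\sum s_\kappa=\prod_{a\le b}(1-x_ax_b)^{-1}$. In the good case one uses that signs must alternate along equal entries of a limit of discrete series. By Pieri's rule, $(2^j1^{2l})$ has multiplicity $j+1$ in the good case. In the bad case it occurs only for $l=0$, and then once. For bad $\Lambda$ the only extremal module is therefore $I(X,X)$, with $X$ an interval.

Let $\Lambda$ be good. For an irreducible $L$, let $r_+(L)$ be the number of coordinates of $\mu$ which are unbounded above on its $K$-types $(\mu;\mu')$. Let $r_-(L)$ count those unbounded below. Tensoring with finite-dimensional modules and passing to subquotients cannot increase these numbers. So slides and non-zero merges preserve them.

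Take intervals $X,Y$ as in Theorem \ref{lee} with $|X\cap Y|=j$. We claim that the extremal modules with these entries are the $Q(r)$ with $r_++r_-=j$. By descending induction on $j$, a non-extremal $L$ has $r_+(L)+r_-(L)>j$. Since $r(Q(r))=r$, these $j+1$ modules are extremal, and by the count there are no others. We write $b_r=Q(r)^*$. We define $L(\dg)^*$ by adding the cups of $\dg$ to $b_r$, and similarly in the bad case.

By Theorem \ref{lee}, each of these $Q(r)$ contains a one-dimensional $K$-type. It is the only irreducible module with its entries which contains this $K$-type. So for any $(X',Y')$ with the same entries, $[I(X',Y'):Q(r)]$ is $1$ if $Y'=\bar a+\bar b-X'$, and $0$ otherwise. The first case occurs exactly when paired rays have different labels. Adding cups gives the formula for $I(X,Y)$.
\end{proof}

To compute the translation functors on all $L(\dg)$, it remains to apply caps to $b_r$. In the next two lemmas $\Lambda$ is good.

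\begin{lemma}\label{mid}
The cap on the two middle rays takes $b_r$ to $b_{r+(1,0)}+b_{r+(0,1)}$.
\end{lemma}
\begin{proof}
The result is a sum of dual basis vectors. On the modules $I(X,Y)$ it takes the value $2$ when all remaining paired rays have different labels, and $0$ otherwise. By Proposition \ref{real}, it has exactly two terms.

Let $r'$ be $r+(1,0)$ or $r+(0,1)$, and take intervals $X,Y$ with $|X\cap Y|=j$. The diagram of $Q(r')$ has one cup besides the doubles. Since $(X,Y)$ orients it, this cup joins the middle singles. Let $H$ be the composition of slides and the merge of these singles, and let $H'$ be its adjoint. Then $HQ(r)=0$ and $(HQ(r'))^*=b_{r'}$.

Theorem \ref{lee} gives a non-split extension $M$ with submodule $Q(r')$ and quotient $Q(r)$. The unit $M\to H'HM=H'HQ(r')$ is non-zero on the socle $Q(r')$, hence injective. So $Q(r)$ occurs in $H'HQ(r')$, which says that $b_{r'}$ is one of the two terms.
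\end{proof}

\begin{lemma}\label{kone}
Let $t_0$ be a gap. The character $\det^{t_0}$ of $GL(V_+)$ occurs in $L(\dg)$ if and only if $g(t_0)=0$, $R(t_0)=l$ and $h(t_0)=r_-$.
\end{lemma}
\begin{proof}
Write $M^0$ for the isotypic part of this character. If $M^0=0$, then $(M\otimes V^*)^0\subset M\otimes V_+^*$. The operator $\Omega^{\mathfrak p}$ preserves this isotypic part and anticommutes with $\gamma$, so it vanishes there. As in Lemma \ref{efm}, $y_1$ then acts on it by $t_0$. Thus $(E_tM)^0=0$ for $t\ne t_0$, and dually $(E'_tM)^0=0$.

It follows that both conditions of the lemma are unchanged by slides and non-zero merges which do not cross $t_0$. We may therefore assume that every cup which does not cross $t_0$ is a double.

Suppose that $R(t_0)=l$. Slide the points together on each side of $t_0$, with the doubles closest to it. Then $L(\dg)$ is the factor $Q(r)$ of some $I(X,Y)$ in Theorem \ref{lee}. If there are $d_+$ doubles above $t_0$ and $d_-$ below, we have $\bar b=t_0+d_+-k/2$ and $\bar a=t_0-d_-+k/2$. So the $K$-type with $\mu=(t_0,\dots,t_0)$ lies in $Q(d_-,d_+)$, as required.

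Suppose that $R(t_0)\ne l$ and $L(\dg)^0\ne0$. The middle rays lie on one side of $t_0$, and we can make them adjacent. By Lemma \ref{mid}, $L(\dg)$ occurs in $E_tL(\dg_1)$ and in $E_tL(\dg_2)$ for some $t\ne t_0$. Here $\dg_1,\dg_2$ have fewer rays and differ only in $r$. Then $L(\dg_i)^0\ne0$ for both $i$, which is impossible by induction on $l$.
\end{proof}

For a gap $t=a+\vh$, we define the \emph{raising} $U_t\dg$, a formal sum of diagrams.
\begin{itemize}
\item If $a+1$ is not a point, move the single at $a$, or the right end of the double at $a$, to $a+1$.
\item If $a$ is a double and $a+1$ is a single, interchange them.
\item If $a$ and $a+1$ are singles, join and erase these two ends, and put a double at $a+1$. Two cups join to a cup, and a cup and a ray join to a ray. If both ends belong to one cup, the result has coefficient $2$. If they are the middle rays, take the sum of the results with $r+(1,0)$ and $r+(0,1)$ in place of $r$. If they are two other rays, join the rays paired with them by a cup, and replace $r$ by $r+(1,1)$.
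\end{itemize}
In all other cases $U_t\dg=0$.

Call a diagram \emph{terminal} if its points are symmetric about $0$, the singles $a$ with $|a|<\alpha$ are joined to $-a$ by cups, the other singles are rays, and $r_-$ is the number of doubles above $\alpha$. For bad $\Lambda$, read $\alpha=\infty$ in this definition.

\begin{proposition}\label{graph}
The multiplicity $[E_tL(\dg):L(\dg')]$ is the coefficient of $\dg$ in $U_t\dg'$. The $K$-type $\chi$ occurs in $L(\dg)$ if and only if $\dg$ is terminal, and then it occurs once.
\end{proposition}
\begin{proof}
The Temperley--Lieb relations and Lemma \ref{mid} give the first claim, except for a cap on two non-middle rays of $b_r$. Evaluation on the $I(X,Y)$ shows that this cap gives one vector $L(\dg)^*$. The cups and pairs of rays of $\dg$ together form the matching in the definition of $U_t$.

By sliding, place a gap $t_0$ between the middle rays of $b_r$, with exactly $r_-$ doubles above it. By Lemma \ref{kone} and its proof, $\det^{t_0}$ occurs in $L(\dg)$. Hence the rays of $\dg$ are the ends of the matched pairs which cross $t_0$, and its second label is $h(t_0)=r_-+1$. This is the stated rule.

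The $K$-type $\chi$ occurs in $I(X,Y)$ exactly when $Y=-X$, and then once. So it occurs in a narrow irreducible module only for symmetric entries, and in exactly one $L(\dg)$ with given symmetric entries. This $\dg$ is oriented precisely by the pairs $(X,-X)$, so it matches each single $a$ with $-a$. This determines $\dg$ for bad $\Lambda$. For good $\Lambda$, apply Lemma \ref{kone} with $t_0=\alpha$.
\end{proof}

\section{The ladder case}

We call a diagram \emph{admissible} if the following hold, where $t$ and $v$ run over gaps:
\begin{enumerate}
\item[(A1)] $h(\alpha),\,h^*(\alpha)\ge r_-$ and $h(-\alpha),\,h^*(-\alpha)\ge r_+$;
\item[(A2)] $h(t)+h(-t)\ge j$ and $h^*(t)+h^*(-t)\ge j$ for $t\ge\alpha$;
\item[(A3)] $h^*(t)+h(-t)+g(v)\ge j$ for $|v|\le t<\alpha$.
\end{enumerate}
For bad $\Lambda$ we again read $\alpha=\infty$, so only (A3) is imposed. Put $\pi(\dg)=\Phi(L(\dg))$.

\begin{thrm}\label{ladder}
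The representation $\pi(\dg)$ is irreducible if $\dg$ is admissible, and zero otherwise. For every ladder representation $\tau(X,Y)$ with $X,Y\subset\Lambda$, in the Grothendieck group we have
$$\tau(X,Y)\rt\sigma=\sum_{\dg}\pi(\dg),$$
where $\dg$ runs over the admissible diagrams oriented by $(X,Y)$. The summands are mutually non-isomorphic. Their cuspidal Jacquet modules are determined by the rules $\pi(\dg)\cong\sigma$ for terminal $\dg$, and
$$D_t\pi(\dg)=\sum_{\dg'}(\text{coefficient of }\dg\text{ in }U_t\dg')\,\pi(\dg').$$
\end{thrm}

Call $\dg'$ a \emph{predecessor} of $\dg$ if $\dg$ occurs in some $U_t\dg'$. The proof needs two combinatorial lemmas.

\begin{lemma}\label{nec}
Terminal diagrams are admissible. A diagram with an admissible predecessor is admissible.
\end{lemma}
\begin{proof}
For $t\ge0$, let $n(t)$ count the cups with left end below $-t$ and right end below $t$. The minimum of $g$ on $[-t,t]$ counts the cups which span this interval. So (A3) says that $n(t)\le h^*(t)$. For a terminal diagram this is an equality, and so are (A1) and (A2).

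Consider a raising which does not join two rays. It preserves $j$, $l$ and $r$. It replaces at most one element of $O$, and at most one element of $O\cup R$, by a larger one. So it preserves (A1) and (A2).

Let $\lambda$ be the multiset of points. Let $d(t)$ count the rays in $(-t,t)$ and the cups with exactly one end there. Comparing the contributions of each cup and ray gives
$$2\big(h^*(t)-n(t)\big)=\lambda(t)+\lambda(-t)-2k-d(t).$$
The raising moves one end upward across a gap, and then possibly joins two ends at the same place. The first step increases $d(t)$ by no more than it increases $\lambda(t)+\lambda(-t)$. The second does not increase $d(t)$. So (A3) is preserved.

Now suppose that two rays are joined. Then $c$ new cups appear, where $c=1$ for the middle rays and $c=2$ otherwise. The value $h^*(t)$ grows by at least the number of new cups lying below $t$, and $n(t)$ grows by at most this number. So (A3) is preserved.

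The sum $h+h^*$ grows by at least $c$ at every gap, with one exception: for $c=2$ it grows by $1$ under the new cup which is not a double. The difference $x=h^*-h=R(t)-l$ is replaced by
$$\phi(x)=x-\mathrm{sgn}\,x\quad(c=1),\qquad \phi(x)=x-\mathrm{sgn}(x-e)-\mathrm{sgn}(x+e)\quad(c=2).$$
Here $e\ge1$ is the value of $|x|$ between the joined rays. The function $\phi$ is odd and $1$-Lipschitz on $\Z$. So neither $|x(t)|$ nor $|x(t)+x(-t)|$ increases.

Therefore the integer $\min(h,h^*)=\vh(h+h^*-|x|)$ grows by at least $1$, which gives (A1). In the same way, the smaller of the two sums in (A2) grows by at least $c-\vh$, hence by at least $c$, unless both $t$ and $-t$ are exceptional. In that case $|x(t)+x(-t)|$ drops by $2$, and the conclusion is the same.
\end{proof}

\begin{lemma}\label{suf}
Every admissible diagram is obtained from a terminal one by a sequence of raisings.
\end{lemma}
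\begin{proof}
Let $a$ be the largest point of an admissible diagram $\dg$. If $a<\alpha$, then $l=r_-=0$ by (A1). In all cases, the conditions at the first non-negative gap above $a$ show that all points lie in $[-a,a]$. Passing to a predecessor lowers the sum of the points and does not increase $a$. So it suffices to show that a \emph{minimal} admissible $\dg$, meaning one without admissible predecessors, is terminal.

We use induction on $k$. We will show that $\pm a$ are two rays, or two doubles, or the ends of one cup. The last case will occur only for $a<\alpha$. In the case of doubles with $a>\alpha$ we will have $r_\pm\ge1$.

Granting this, remove the points $\pm a$. For doubles with $a>\alpha$ subtract $(1,1)$ from $r$, and otherwise keep $r_-$. For diagrams inside $(-a,a)$, adding these outer points preserves and reflects admissibility. It also preserves raisings between admissible diagrams, and terminality. So the smaller diagram is minimal, and the induction applies.

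The following moves produce predecessors, by the definition of $U_t$. In the last three, $d$ is a double with $g(d-\vh)=0$.
\begin{enumerate}
\item[(M1)] Lower $z\in Z$ to $z-1$, if $z-1\notin Z$ and $g(z-\vh)>0$.
\item[(M2)] Lower $b\in O\cup R$ to $b-1$, if $b-1$ is not a point.
\item[(M3)] Let $c$ be the largest ray below $d$, and suppose that $d-1$ is $c$ or is not a point. Replace $c$ and $d$ by the cup $(c,d-1)$ and the ray $d$.
\item[(M4)] Let $c$ be the smallest ray above $d$, and suppose that $d-1$ is not a point. Replace $d$ and $c$ by the ray $d-1$ and the cup $(d,c)$.
\item[(M5)] If $l=0$ and $d-1$ is not a point, replace $d$ by the rays $d-1,d$, and subtract $1$ from a positive coordinate of $r$.
\end{enumerate}
By Lemma \ref{nec}, no non-empty sequence of moves leads from a minimal $\dg$ to an admissible diagram. If $k=1$ and $a<\alpha$, then (M2) leads to the terminal cup $(-a,a)$. Four cases remain.

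\smallskip
\emph{Case 1: $a$ is a ray.} Then $a>\alpha$, and (A2) at $a-\vh$ gives $-a\notin O$. Suppose that the smallest ray $c$ exceeds $-a$. Let $b>-a$ be the smallest point, and $z=\min(Z\cup R)$. If $b=c$, apply (M2). Otherwise lower $z$ to $b$ by (M1), and then apply (M4).

The function $h$ is unchanged, and $g$ grows by $1$ on $(z,c)$. The function $h^*$ drops by $1$ on $(b-1,c)$, to the value $h+l-1\ge h$. So (A1) holds. For $v\in(b-1,c)$ we have $-v<a$, so the new values satisfy $h^*(-v)\ge h(-v)+1-l$. Hence (A2) holds.

In (A3) only $t\in(b-1,c)$ matters. If $v>z$, the growth of $g(v)$ compensates for the drop. If $v<z$, then $g(v)=j-h(v)\ge j-h(-t)$ and $h^*(t)\ge0$. The new diagram is admissible, a contradiction. Thus $c=-a$.

\smallskip
\emph{Case 2: $a$ is a double, $j\ge2$, and either $a<\alpha$ or $r_\pm\ge1$.} Suppose that $-a$ is not a double. Let $b=\min O$ and $z=\min Z$. Lower $z$ to $b$ by (M1). Then apply (M3) if there is a ray below $b$, and otherwise apply (M2) if $b>-a$. At least one move has been made.

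Values change only at gaps $v\in(-a,z)$. A changed value of $h$ becomes $j-1$, and a changed value of $h^*$ becomes $j+l-1$. This gives (A1): either $r_\pm\le j-1$, or $\pm\alpha$ lie outside $(-a,z)$. It also gives (A2), since the double at $a$ ensures $h(-v)\ge1$ and $h^*(-v)\ge1-l$.

In (A3) only $t<a$ matters, and then $h^*(t)\ge1$. If $v<z$, we have $g(v)\ge j-1-h(-t)$. If $v>z$, only $h(-t)$ can have changed, and then to $j-1$. So (A3) holds, a contradiction. Thus $-a$ is a double.

\smallskip
In the last two cases, let $[z,a]$ be the longest interval of $\Lambda$ which ends at $a$ and lies in $Z$. On the gaps from $z-\vh$ to $a-\vh$, the function $g$ is non-increasing. So is
$$S(t)=h^*(t)+h(-t)+g(t)=Z(t)-l+h(-t),$$
because at each step $Z(t)$ drops by $1$ and $h(-t)$ grows by at most $1$.

\smallskip
\emph{Case 3: $a$ is a single and belongs to $Z$.} Suppose that $-a\notin O$. We have $g\ge1$ on the gaps just mentioned, so (M1) applies to $z$. It only lowers $g(v)$ for $v=z-\vh$.

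Put $t_0=\min(\alpha,a-\vh)$. Only the inequalities (A3) with $|v|\le t\le t_0$ can be affected. For these, the left-hand side is at least $S(t)\ge S(t_0)$. Moreover $S(t_0)\ge j+1$. For $t_0=\alpha$ this follows from (A1), and otherwise from $l=0$ and $h(-t_0)=j$. So the new diagram is admissible, a contradiction.

Hence $-a\in O$. At $t=a-\vh$, condition (A2) would fail, so $a<\alpha$. Now (A3) gives $g\ge1$ on $(-a,a)$. Thus $(-a,a)$ is a cup.

\smallskip
\emph{Case 4: $a>\alpha$ is a double and $r_+r_-=0$.} We show that $\dg$ is not minimal. Put $\beta=\alpha$ if $r_+=0$, and $\beta=-\alpha$ otherwise. By (A1), all elements of $O$ exceed $\beta$. So does the largest ray $c$, if $l>0$. We have
\begin{equation}\label{slack}
S(t)\ge j+1\quad\text{for }\max(0,z-\vh)\le t<\alpha,\quad\text{if }l=0\text{ or }c<-t.
\end{equation}
Indeed, if $l=0$ then $S(\alpha)\ge j+1$. If $c<-t$, then $S(\alpha)\ge j$, and $S(t)>S(\alpha)$ because $c\in(-\alpha,-t)$ is not in $O$.

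Suppose that $g(v)>0$ for $v=z-\vh$. Apply (M1), and consider (A3) for $t\ge|v|$. If (\ref{slack}) applies, it still holds. If not, then $c\in(-t,t)$. As $g$ vanishes next to $c$, we already had $h^*(t)+h(-t)\ge j$.

Now suppose that $g(z-\vh)=0$. Then $[z,a]$ consists of doubles, and $z-1$ is a ray or is not a point.

If $l>0$, apply (M3) with $d=z$. This keeps $h^*$, and keeps $O$ above $\beta$, so (A1) and (A2) hold. The function $h$ drops by $1$ on $(c,z)$, and $g$ grows by $1$ on $(c,z-1)$. In (A3) only $-t\in(c,z)$ matters. If $v<z-1$, the changes cancel. If $v>z-1$, we use (\ref{slack}).

If $l=0$, apply (M5) with $d=z$. Then $j$ drops by $1$, the function $h$ drops by $1$ below $z$, and $h^*$ drops by $1$ above $z-1$. Condition (A1) holds, since the old values satisfy $h(\beta)=j$ and $h(\alpha)\ge1$. It implies (A2) at $t=\alpha$. For $t>\alpha$, (A2) holds since all points exceed $-t$. In (A3), the left-hand side drops by $1$ if $t<z-1$. Otherwise it drops by at most $2$, and we use (\ref{slack}).
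\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
The rules for the Jacquet modules follow from Lemma \ref{efm} and Proposition \ref{graph}. Their coefficients are non-negative. So $\pi(\dg)\ne0$ if and only if $\dg$ is obtained from a terminal diagram by raisings. By Lemmas \ref{nec} and \ref{suf}, this means that $\dg$ is admissible. The remaining claims follow from (\ref{key}), Proposition \ref{real} and Lemma \ref{sub}.
\end{proof}

\begin{remark}
Let $k=1$, let $\Lambda$ be good, and let $a>|b|$. There are three diagrams with points $a,b$. The pair of rays is admissible when $a>\alpha$. The cup with $r=(1,0)$ is admissible when $b>-\alpha$, and the cup with $r=(0,1)$ when $b>\alpha$. This recovers the known lengths of $\delta(a,b)\rt\sigma$. For any $k$, if $\Lambda$ is good and all points exceed $\alpha$, then all diagrams are admissible.
\end{remark}

\section{The essentially Speh case}

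The ladder representation $\tau(X,Y)$ is essentially Speh when $X$ and $Y$ are intervals. If $\bar a$ and $\bar b$ are their midpoints, it is the twist of a unitary Speh representation by $\nu^s$, where $2s=\bar a-\bar b$. Passing to contragredients, we may assume that $s\ge0$.

\begin{thrm}\label{speh}
Let $\tau=\tau(X,Y)$ be an essentially Speh representation with $k$ segments and $s\ge0$. If $\Lambda$ is bad, $\tau\rt\sigma$ is irreducible. If $\Lambda$ is good, its composition factors are indexed by the integer pairs $(r_+,r_-)$ with
\begin{gather*}
k-X(\alpha)\le r_+\le Y(-\alpha),\qquad k-X(-\alpha)\le r_-\le Y(\alpha),\\
k-2s\le r_++r_-\le k.
\end{gather*}
Taking composition factors identifies the lattice of subrepresentations of $\tau\rt\sigma$ with the lattice of upper sets of these pairs, for the componentwise order.
\end{thrm}
\begin{proof}
By (\ref{key}), Lemma \ref{sub} and Theorem \ref{lee}, we only need to decide when $\Phi(Q(r))\ne0$. A $K$-type satisfies the condition in (\ref{ktype}) exactly when the $k$ distinct numbers $\mu_i+\frac{k+1}2-i$ lie in
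$$J=\big\{\alpha-\tfrac{k-1}2,\ \alpha-\tfrac{k-1}2+1,\ \dots,\ \alpha+\bar a+\bar b+\tfrac{k-1}2\big\}.$$
So we must choose $r_-$ elements of $J$ below $\bar b$, then $r_+$ elements above $\bar a$, and $k-r_+-r_-$ elements in between.

Consider the numbers of elements of $J$ below $\bar b$, below $\bar a$, above $\bar a$, and above $\bar b$. Truncated at $k$, they equal $Y(\alpha)$, $X(\alpha)$, $Y(-\alpha)$ and $X(-\alpha)$. Hence the inequalities are necessary.

Conversely, assume them. We need enough elements between $\bar b$ and $\bar a$. If $J$ has elements both below $\bar b$ and above $\bar a$, there are $2s\ge k-r_+-r_-$ of them. If $J$ has none below $\bar b$, then $r_-=0$, and there are at least $X(\alpha)\ge k-r_+$ of them. The case when $J$ has none above $\bar a$ is symmetric.
\end{proof}

\end{document}
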